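# A short proof of the Levy–Maróti theorem on set-direct factorizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levy and Maróti characterized the factorizations of an arbitrary group into two normal subsets in terms of central products and factorizations of a central subgroup. We prove their theorem from two identities. The first shows that the factors commute. The second equates two representation counts and gives both directions at once. The proof uses only the definitions.

## 1. The theorem

Groups may be finite or infinite. A subset is *normal* if it is closed under conjugation. For subsets $A,B$ of a group and an element $g$, let $r_{A,B}(g)$ be the number, possibly infinite, of solutions of
$$ab=g,\qquad a\in A,\ b\in B.$$
For normal subsets $A,B$ of a group $H$, we write $H=A\times B$ if $r_{A,B}(h)=1$ for every $h\in H$. This is a *set-direct factorization* of $H$.

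A group $G$ is the *central product* of subgroups $M$ and $N$ if $G=MN$ and every element of $M$ commutes with every element of $N$. In that case $M\cap N$ is central, so all its subsets are normal.

**Theorem 1** (Levy–Maróti [1, Theorem 1.2]). *Let $X,Y$ be normal subsets of a group $G$. Put $M=\langle X\rangle$, $N=\langle Y\rangle$ and $Z=M\cap N$. For $m\in M$ and $n\in N$ put*
$$X_m=m^{-1}X\cap Z,\qquad Y_n=n^{-1}Y\cap Z.$$
*Then $G=X\times Y$ if and only if both of the following hold:*

*(a) $G$ is the central product of $M$ and $N$;*

*(b) $Z=X_m\times Y_n$ for all $m\in M$ and $n\in N$.*

**Previous work.** The only earlier proof I know is the original one [1, Theorems 3.1 and 3.2, with Remark 2.8]. Recent work of Somlai, Xia and Zhou [2] on tilings by normal subsets quotes the theorem from [1].

**What is new.** Section 2 proves Theorem 1 in full. It dispenses with the centralizer computation in [1], the separate existence and uniqueness arguments for the converse, and the auxiliary fact on which the uniqueness argument rests. Section 3 makes the comparison precise. Section 4, which the proof does not need, extends the theorem to any finite number of factors under a weaker hypothesis than normality. It also shortens the proof of the construction theorem of [1].

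## 2. Proof of Theorem 1

**Step 1: $G=X\times Y$ implies (a).** For $x\in X$ and $y\in Y$,
$$(yxy^{-1})\cdot y\;=\;x\cdot(x^{-1}yx).\tag{1}$$
By normality, each side is an element of $X$ times an element of $Y$. Uniqueness gives $yxy^{-1}=x$. So the generators of $M$ commute with those of $N$, and $G=XY\subseteq MN$. This is (a).

**Step 2: given (a), $G=X\times Y$ is equivalent to (b).** Fix $m\in M$, $n\in N$ and $z\in Z$. In the equation $xy=mnz$, with unknowns $x\in X$ and $y\in Y$, substitute $x=ma$ and $y=nb$. Since $a\in M$ commutes with $n$, the equation becomes
$$ab=z,\qquad a\in m^{-1}X\subseteq M,\quad b\in n^{-1}Y\subseteq N.$$
Every solution has $a=zb^{-1}\in N$ and $b=a^{-1}z\in M$, so $a$ and $b$ automatically lie in $Z$. Hence
$$r_{X,Y}(mnz)=r_{X_m,Y_n}(z).\tag{2}$$
As $m,n,z$ vary, $mnz$ runs over all of $G$. Thus $G=X\times Y$ says that the left side of (2) is always $1$, and (b) says that the right side is always $1$. ∎

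## 3. Comparison with the original proof

The proof in [1] passes through an auxiliary notion of commuting factorization and consists of four arguments.

| Task | In [1] | Here |
|---|---|---|
| The factors commute | Prove $C_G(xy)=C_G(x)\cap C_G(y)$, then apply this to $xy\in C_G(xy)$. | Identity (1) |
| Necessity of (b) | Show that $m^{-1}X$ and $n^{-1}Y$ again factor $G$, then restrict to $Z$. | Identity (2) |
| Converse: a representation exists | Compute $mnZ=(X\cap mZ)(Y\cap nZ)$. | No further argument |
| Converse: it is unique | From $xy=x_1y_1$, place both $1$ and $x_1^{-1}x=y^{-1}y_1$ in $X_{x_1}\cap Y_y$. Then use the separately proved fact that set-direct factors share at most one element. | No further argument |

The translation by $m$ and $n$, and the use of $M\cap N$ to confine the solutions, already occur in Levy and Maróti's proof of the necessity of (b). The observation here is that this substitution matches solutions one-to-one whether or not $X$ and $Y$ factor $G$. It therefore proves the converse as well.

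The two sides of (1) are the familiar Hurwitz moves applied to the pair $(y,x)$. One can move $y$ past $x$, or $x$ past $y$, and uniqueness forces the results to agree.

## 4. Further uses of the two identities

### 4.1. More factors and a weaker hypothesis

Call a tuple $(A_1,\dots,A_k)$ of subsets of a group $H$ a *factorization* of $H$ if every element of $H$ has exactly one expression $a_1\cdots a_k$ with $a_i\in A_i$. No normality is assumed.

**Theorem 2.** *Let $X_1,\dots,X_k$ be subsets of a group $G$, where $k\ge2$. Put*
$$M_i=\langle X_i\rangle,\qquad P_i=\langle M_j: j\ne i\rangle,\qquad Z=P_1\cap\dots\cap P_k.$$
*The following are equivalent.*

*(i) $(X_1,\dots,X_k)$ is a factorization of $G$, and $xX_jx^{-1}=X_j$ whenever $x\in X_i$ and $i\neq j$.*

*(ii) The subgroups $M_i$ centralize one another, $G=M_1\cdots M_k$, and for all $m_i\in M_i$ the tuple $(m_1^{-1}X_1\cap Z,\dots,m_k^{-1}X_k\cap Z)$ is a factorization of $Z$.*

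*When these hold, $Z$ is central in $G$.*

*Proof.* Assume (i), and let $i<j$. Fix an element of each $X_l$ with $l\ne i,j$. Let $u,w,v$ be the ordered products of the fixed elements with $l<i$, with $i<l<j$, and with $l>j$, respectively. For $x\in X_i$ and $y\in X_j$,
$$u\,(xy)\,wv=u\cdot x\cdot w\cdot(w^{-1}yw)\cdot v,\qquad w^{-1}yw\in X_j.$$
By uniqueness in (i), the product $xy$ determines $x$ and $y$. Identity (1) now shows that $x$ and $y$ commute. So the $M_i$ centralize one another and $G=M_1\cdots M_k$.

We may therefore assume these two properties in proving the equivalence. They imply the conjugation condition in (i). They also make $Z$ central, since $Z\le P_i$ centralizes $M_i$ for each $i$.

Fix $m_i\in M_i$ and $z\in Z$. The substitution $x_i=m_ia_i$ turns the equation $x_1\cdots x_k=m_1\cdots m_kz$, with $x_i\in X_i$, into
$$a_1\cdots a_k=z,\qquad a_i\in m_i^{-1}X_i.$$
In any solution, $a_i\in M_i\le P_j$ for $j\ne i$. Also $a_i\in P_i$, because $z$ and all the other factors lie in $P_i$. Thus every $a_i$ lies in $Z$. So $m_1\cdots m_kz$ has as many representations by the sets $X_i$ as $z$ has by the sets $m_i^{-1}X_i\cap Z$. Since the elements $m_1\cdots m_kz$ exhaust $G$, the equivalence follows. ∎

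For $k=2$ this contains both Theorem 1 and its variant for commuting subsets [1, Theorem 3.2]. The conjugation condition is needed in both directions, as the factorization $(A_3,\{1,(1\,2)\})$ of $S_3$ shows.

### 4.2. Constructing factorizations

The derivation of (2) used only that $G$ is the central product of $M$ and $N$, with $X\subseteq M$ and $Y\subseteq N$. The sets need not generate these subgroups. This gives the construction theorem of [1] without its analysis of conjugacy classes in central products [1, Lemma 2.4].

Let $G$ be the central product of $M$ and $N$, and put $Z=M\cap N$. The central subgroup $Z$ permutes the conjugacy classes of $G$ by multiplication. Choose orbit representatives $C_i$ $(i\in I)$ for the classes contained in $M$, and $D_j$ $(j\in J)$ for those contained in $N$. Let $S_i$ and $T_j$ be their respective stabilizers in $Z$.

**Corollary 3** ([1, Theorem 1.6]). *Suppose that $A_i,B_j\subseteq Z$ satisfy $A_iS_i=A_i$, $B_jT_j=B_j$ and $Z=A_i\times B_j$ for all $i,j$. Then $G=X\times Y$, where*
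$$X=\bigcup_{i\in I}A_iC_i,\qquad Y=\bigcup_{j\in J}B_jD_j.$$

*Proof.* The sets $X\subseteq M$ and $Y\subseteq N$ are normal. Every element of $G$ has the form $mnz$ with $m\in C_i$, $n\in D_j$ and $z\in Z$, for some $i,j$. For $a\in Z$, the class of $ma$ is $aC_i$, which lies in the orbit of $C_i$. Hence
$$ma\in X\iff aC_i=a'C_i\text{ for some }a'\in A_i\iff a\in A_iS_i=A_i.$$
So $X_m=A_i$, and likewise $Y_n=B_j$. By (2), $r_{X,Y}(mnz)=r_{A_i,B_j}(z)=1$. ∎
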